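\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{definition}[theorem]{DEFINITION}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\bull}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Inverse Scattering at a Fixed Quasi--Energy for Short--Range Potentials Periodic in Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every dimension $d\ge2$ we reconstruct a short--range time--periodic potential from its scattering matrix at one quasi--energy. Neither exponential decay nor regularity in time is required, critical singularities are allowed, and the quasi--energy may be an eigenvalue. We show that a set of incoming channels determines the potential if and only if it is infinite. We also construct, in every dimension $d\ge3$, non--zero real potentials in the Schwartz class that are transparent at a given energy.
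\end{abstract}

\section{Introduction}

We study the Schr\"odinger equation
\begin{equation}\label{1.1}
i\partial_t\varphi=(-\Delta+V(t,x))\varphi,\qquad x\in\R^d,\quad d\ge2,
\end{equation}
where $V$ is real and has period $2\pi$ in $t$. Put $\T:=\R/2\pi\Z$. Following Howland \cite{Ho} and Yajima \cite{Y1}, one compares the free quasi--Hamiltonian $F_0:=-i\partial_t-\Delta$ in $\cH:=L^2(\T\times\R^d)$ with a self--adjoint realization $F$ of $F_0+V$. At the quasi--energy $\lambda$ there is one open channel for each integer $m<\lambda$, in which the particle has momentum $k_m:=\sqrt{\lambda-m}$. The scattering matrix $\hat S(\lambda)$ acts in $\oplus_{m<\lambda}L^2(S^{d-1})$. Its block $S_{n,m}(\lambda)$ describes the transitions from the incoming channel $m$ to the outgoing channel $n$.

Weder \cite{W} proved that for $d=3$ the operator $\hat S(\lambda)$ determines $V$, provided that $\lambda$ is neither an integer nor an eigenvalue of $F$, and that
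\begin{equation}\label{1.2}
V=e^{-2\delta|x|}\Big(\sum_me^{imt}a_m(x)\Big)\Big(\sum_me^{imt}b_m(x)\Big)c(t,x),
\end{equation}
with $\delta>0$, $\sum_m(\|a_m\|_{L^3}+\|b_m\|_{L^3})<\infty$ and $c$ bounded. We work with the following much larger class. Let $\Omega_0:=\{|x|\le1\}$ and $\Omega_j:=\{2^{j-1}<|x|\le2^j\}$. For $d\ge3$ let $\cC$ be the closure in $L^\infty(\T,L^{d/2})$ of the real bounded functions with compact support.

\begin{definition}
A real potential is short--range if $V=V^{(1)}+V^{(2)}$, where
\[
\sum_{j\ge0}2^j\|V^{(1)}\|_{L^\infty(\T\times\Omega_j)}<\infty
\]
and one of the following conditions holds.
\begin{enumerate}
\item[a)] $d\ge3$ and $V^{(2)}\in\cC$.
\item[b)] $|V^{(2)}(t,x)|\le v(x)$, where $v\in L^p+L^{(d+1)/2}$, $d/2\le p\le(d+1)/2$, $p>1$.
\end{enumerate}
For $\lambda\notin\Z$ we denote by $\cV_\lambda$ the set of all short--range potentials. For $\lambda\in\Z$ and $d\ge3$ we put $\cV_\lambda:=\cC$.
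\end{definition}

Every real measurable $V$ with $|V|\le C\langle x\rangle^{-1-\varepsilon}$ is short--range. The space $\cC$ contains the real functions in $C(\T,L^{d/2})$, so that critical singularities may move. It also contains every potential with a time--independent majorant in $L^{d/2}$, and in particular the potentials (\ref{1.2}), even with $\delta=0$. We prove the following theorem.

\begin{theorem}\label{T1}
Let $d\ge2$ and $\lambda\in\R$, with $\lambda\notin\Z$ if $d=2$. Let $\mathcal I$ be a set of integers smaller than $\lambda$. The blocks
\begin{equation}\label{1.3}
S_{n,m}(\lambda),\qquad m\in\mathcal I,\quad n<\lambda,
\end{equation}
determine the potential uniquely in $\cV_\lambda$ if and only if $\mathcal I$ is infinite. More precisely:
\begin{enumerate}
\item[1)] For each $j\in\Z$, any infinite set of blocks $S_{m+j,m}(\lambda)$ determines the Fourier coefficient $V_j(x):=\frac1{2\pi}\int_0^{2\pi}e^{-ijt}V(t,x)\,dt$, through the formulae (\ref{4.2}) and (\ref{4.5}). This holds whether or not $\lambda$ is an eigenvalue of $F$.
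\item[2)] If $\mathcal I$ is finite, then for every $N$ there are two distinct real, radial, time--independent $C^\infty$ potentials with the same data (\ref{1.3}), whose derivatives of orders $0,\dots,N$ are $O(\langle x\rangle^{-N})$.
\end{enumerate}
\end{theorem}

The theorem fails for $d=1$, where all the translates of $-2\,{\rm sech}^2x$ have the same scattering matrix. The decay $\langle x\rangle^{-1-\varepsilon}$ cannot be replaced by Coulomb decay, for which the wave operators do not exist.

For time--independent $V$ we have $\hat S(\lambda)=\oplus_{m<\lambda}S_V(\lambda-m)$, where $S_V(E)$ is the usual scattering matrix. We obtain 2) by showing that no finite set of positive energies determines such a potential. For one energy we prove more.

\begin{theorem}\label{T2}
For every $d\ge3$ and $E>0$ there is a real radial $V\neq0$ in the Schwartz class with $S_V(E)=I$.
\end{theorem}

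The reason for 1) is that $k_m\to\infty$ as $m\to-\infty$, so that one quasi--energy already contains a high--energy limit. The use of such limits goes back to Faddeev \cite{Fa}. Our test states are stationary analogues of those of Enss and Weder \cite{EW}, and the angular average that produces a Riesz potential is modelled on Sait\=o's formula \cite{Sai}. For time--periodic potentials, Yajima \cite{Y3} obtained uniqueness from the high--energy behaviour of the scattering matrices when the decay exponent exceeds $d/2+1$ (we quote this result from \cite{Ni}). Nicoleau \cite{Ni} treated smooth short--range potentials, using the whole scattering operator. For a related problem with critically singular time--independent potentials see \cite{CC}.

In three dimensions one energy determines an exponentially decreasing time--independent potential \cite{No}, \cite{UV}, \cite{W}. In the opposite direction, the transparent potentials of Newton and Sabatier \cite{Ne}, \cite{Sab} decay only as $|x|^{-3/2}$. Grinevich and Novikov \cite{GN} proved Theorem \ref{T2} for $d=2$ by means of the two--dimensional inverse scattering transform. In \cite{GN2} they state the construction of rapidly decaying transparent potentials for $d=3$ as an open problem. Theorem \ref{T2} solves it. We do not know whether the potentials in 2) can be taken in the Schwartz class when $\mathcal I$ has several elements, nor whether finitely many incoming channels determine an exponentially decreasing potential that does depend on time.

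Section 2 contains the estimates for the free resolvent. In Section 3 we define the scattering matrix, including at eigenvalues, and in Section 4 we prove part 1) of Theorem \ref{T1}. In Section 5 we show how to prescribe the phase shifts at one energy up to a smoother error, and we deduce Theorem \ref{T2}. In Section 6 we show that one rapidly oscillating potential can imitate different potentials at different energies, and we prove part 2).

\section{The Free Resolvent}

Let $R_0(z):=(F_0-z)^{-1}$ and $r_0(z):=(-\Delta-z)^{-1}$. Expanding in Fourier series in $t$ we have $R_0(z)=\oplus_m r_0(z-m)$. We write
\[
V=A\sigma A,\qquad A:=|V|^{1/2},\qquad Q(z):=AR_0(z)A,
\]
where $\sigma:=1$ if $V\ge0$ and $\sigma:=-1$ if $V<0$. Operators such as $Q(z)$ are understood as closures.

\begin{lemma}\label{L2}
If $V$ is short--range, $Q(z)$ is compact and analytic for $\Im z>0$, and it extends continuously in norm to every real $\lambda$ such that $V\in\cV_\lambda$.
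\end{lemma}

\pf For functions $w$ on $\T\times\R^d$ put
\begin{gather*}
|w|_1^2:=\sum_j2^j\|w\|^2_{L^\infty(\T\times\Omega_j)},\qquad |w|_a:=\|w\|_{L^\infty(\T,L^d)},\\
|w|_b:=\big\|\,{\rm ess\,sup}_t|w|\,\big\|_{L^{2p}+L^{d+1}}.
\end{gather*}
We claim that, if $\alpha,\beta\in\{1,b\}$ or $\alpha,\beta\in\{1,a\}$,
\begin{equation}\label{2.1}
\|wR_0(z)\tilde w\|\le C|w|_\alpha|\tilde w|_\beta .
\end{equation}
The constant is uniform for non--real $z$ in compact subsets of $\mathbb C\setminus\Z$, and for all non--real $z$ if $\alpha=\beta=a$.

Let $\alpha,\beta\in\{1,b\}$. We may replace the weights by their time--independent majorants, and then it suffices to bound $wr_0(z-m)\tilde w$ uniformly in $m$. Let $B$ be the space with norm $\sum_j2^{j/2}\|f\|_{L^2(\Omega_j)}$, and put
\[
X:=B+L^{2p/(p+1)}+L^{(2d+2)/(d+3)}.
\]
The weights map $L^2$ into $X$. By Theorem 1.1 of Ionescu and Schlag \cite{IS} and Sobolev's theorem, $r_0(\zeta):X\to X^*$ is uniformly bounded for non--real $\zeta$ with $|\zeta|=1$ (away from $\zeta=1$ this is the elliptic estimate). Write $z-m=k^2\zeta$, where $k$ is bounded below. Then $\|f(\cdot/k)\|_X\le Ck^{1+d/2}\|f\|_X$, and (\ref{2.1}) follows from
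\[
(r_0(k^2\zeta)f,g)=k^{-2-d}\big(r_0(\zeta)f(\cdot/k),g(\cdot/k)\big).
\]

For the other cases let $q:=2d/(d-2)$ and $Gf(t):=\int_0^te^{i(t-t')\Delta}f(t')\,dt'$. We use the estimates
\begin{align}
\|Gf\|_{L^2(\R,L^q)}&\le C\|f\|_{L^2(\R,L^{q'})},\label{2.2}\\
\|(-\Delta)^{1/4}Gf\|_{L^2(\R,L^q)}&\le C\sum_j2^{j/2}\|f\|_{L^2(\R\times\Omega_j)}.\label{2.3}
\end{align}
The first is due to Keel and Tao \cite{KT}. The second is the end--point form, due to Ionescu and Kenig \cite{IK}, of an estimate of Ruiz and Vega; see (3.4) of \cite{DF}.

We transfer them to $\T$ in the usual way. For $\Im z>0$ and $t\ge t'$, the factor $e^{iz(t-t')}$ is the Poisson average of the functions $e^{ic(t-t')}$, $c\in\R$. Hence both estimates hold, with the same constants, when this factor is inserted in $G$. Apply them to a periodic $f\in\cH$ restricted to $[0,4\pi n]$. The right--hand side is $\sqrt{2n}$ times its value for one period. So on one of the last $n$ periods the left--hand norm is at most $\sqrt2$ times that value. On this period the integral converges in $\cH$ to $-iR_0(z)f$ as $n\to\infty$. Thus (\ref{2.2}) and (\ref{2.3}) hold with $\T$ and $R_0(z)$ in place of $\R$ and $G$. Time reversal gives the case $\Im z<0$.

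By H\"older's inequality this proves (\ref{2.1}) for $\alpha=\beta=a$. It also proves it for $\alpha=a$, $\beta=1$, if we cut off smoothly a small ball of spatial frequencies $\xi$ around $0$. In this ball $|m+|\xi|^2-z|$ is bounded below, because $z$ stays away from $\Z$. By Bernstein's inequality the remaining part of $R_0(z)$ is then bounded from $\cH$ into $L^2(\T,L^q)$. The case $\alpha=1$, $\beta=a$ follows by taking adjoints.

Now $A=w_1+w_2$, where $w_i$ is a bounded multiple of $|V^{(i)}|^{1/2}$. Each $w_i$ is a limit, in its own norm, of bounded functions with compact support. By (\ref{2.1}) it is therefore enough to consider $\chi R_0(z)\chi=\oplus_m\chi r_0(z-m)\chi$, with $\chi$ the characteristic function of a ball. It is classical (see \cite{Ag}) that $\chi r_0(z)\chi$ is compact, that it is continuous for $\Im z\ge0$, $z\ne0$, and that its norm tends to zero as $|z|\to\infty$. For $d\ge3$ its kernel shows that it is also continuous at $z=0$. The lemma follows. \bull

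The generalized eigenfunctions of $F_0$ are
\[
\phi_m(t,x,\nu):=2^{-1/2}(2\pi)^{-(d+1)/2}k_m^{(d-2)/2}e^{imt+ik_m\nu\cdot x},\qquad m<\lambda,\ \nu\in S^{d-1}.
\]
For $f\in\cH$ with compact support put $(D(\lambda)f)_m(\nu):=\int\overline{\phi_m}f\,dt\,dx$. Then $\Im(R_0(\lambda+i0)f,f)=\pi\|D(\lambda)f\|^2$. By the approximation used above, for $V\in\cV_\lambda$ the operator $Z(\lambda):=D(\lambda)A$ is bounded, and
\begin{equation}\label{2.4}
\Im Q(\lambda)=\pi Z(\lambda)^*Z(\lambda).
\end{equation}

\section{The Scattering Matrix}

With Lemma \ref{L2} at hand the direct problem follows the standard route, which we recall. A short--range potential is the sum of a bounded function and of a function with arbitrarily small norm in $L^\infty(\T,L^{d/2})$, or in $L^\infty(\T,L^p)$ if $d=2$. Hence the Strichartz estimates give a unitary propagator for (\ref{1.1}), as in \cite{Y2} and in Section 3 of \cite{W}. The operator $F$ is the generator of the associated group in $\cH$. As at the beginning of Section 4 of \cite{W}, Duhamel's formula shows that $AR(z)$ is bounded, where $R(z):=(F-z)^{-1}$, and that
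\[
R(z)=R_0(z)-R_0(z)A\sigma AR(z),\qquad AR(z)A=\sigma-\sigma(\sigma+Q(z))^{-1}\sigma .
\]
By Lemma \ref{L2} and the analytic Fredholm theorem with continuous boundary values (\cite{Ya}, Section 1.8), $\sigma+Q(\lambda)$ is invertible outside a closed set of measure zero. On compact intervals in the complement of this set $A$ is smooth, in the sense of Kato, for $F_0$ and for $F$. So the wave operators exist and are complete (\cite{RS}, Theorem XIII.31), and on these intervals the scattering matrix is given by the stationary formula \cite{Ku}, \cite{Ya}
\begin{equation}\label{3.1}
\hat S(\lambda)=I-2\pi iZ(\lambda)(\sigma+Q(\lambda))^{-1}Z(\lambda)^*.
\end{equation}
For the potentials (\ref{1.2}) this is the scattering matrix of \cite{W}. At the remaining points, eigenvalues included, $\hat S(\lambda)$ is defined as usual by the Lippmann--Schwinger equation. The next lemma shows that this is always possible.

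\begin{lemma}\label{L3}
Let $V\in\cV_\lambda$. For every $g$ the equation $(\sigma+Q(\lambda))\psi=Z(\lambda)^*g$ has a solution, and $\hat S(\lambda)g:=g-2\pi iZ(\lambda)\psi$ does not depend on its choice. Moreover, there is a compact operator $K$ such that
\begin{equation}\label{3.2}
\hat S(\lambda)=I-2\pi iZ(\lambda)(\sigma+K)Z(\lambda)^*.
\end{equation}
\end{lemma}

\pf If $(\sigma+Q)\psi=0$, then (\ref{2.4}) gives $Z\psi=0$ and $Q^*\psi=Q\psi$. Hence the orthogonal projection $P$ onto the kernel of $\sigma+Q$, which has finite rank, satisfies $ZP=0$ and $P(\sigma+Q)=0$. It follows that $\sigma+Q+P$ is injective. By the Fredholm alternative it has an inverse $\sigma+K$, with $K$ compact. The function $\psi:=(\sigma+K)Z^*g$ satisfies $P\psi=PZ^*g=0$, and so it solves the equation. \bull

\section{The Inversion}

Let $V\in\cV_\lambda$. Since $(d+1)/2<d$, H\"older's inequality gives
\begin{equation}\label{4.1}
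\int_{\T\times\R^d}|V(t,x)|\langle x\rangle^{1-d}\,dt\,dx<\infty .
\end{equation}
Take a real radial function $f$ on $\R^{d-1}$, with $\|f\|_{L^2}=1$, whose unitary Fourier transform $\tilde f$ is in $C_0^\infty$. For $\omega\in S^{d-1}$ we write $x_\perp:=x-(x\cdot\omega)\omega$, and we regard $f$ and $\tilde f$ as functions on $\omega^\perp$. For $y\in\R^d$ define
\[
g_{m,\omega,y}(\nu):=k_m^{d/2}(\nu\cdot\omega)_+\,\tilde f(k_m\nu_\perp)\,e^{-ik_m\nu\cdot y},\qquad
\Phi_f(x):=\int_{S^{d-1}}f(x_\perp)^2\,d\omega .
\]

\begin{lemma}
For all $j\in\Z$ and $y\in\R^d$,
\begin{equation}\label{4.2}
(V_j*\Phi_f)(y)=\lim_{m\to-\infty}2i\int_{S^{d-1}}\big((S_{m+j,m}(\lambda)-\delta_{j,0})g_{m,\omega,y},\,g_{m+j,\omega,y}\big)\,d\omega .
\end{equation}
\end{lemma}

\pf We write the proof for $y=0$. In general $x$ is replaced by $x-y$ in the test states. Regard $g_{m,\omega}:=g_{m,\omega,0}$ as a vector in the channel $m$. For large $-m$ the substitution $\eta=k_m\nu_\perp$ gives
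\[
Z^*g_{m,\omega}=(8\pi^2)^{-1/2}e^{imt+ik_m\omega\cdot x}A\,f_{k_m,\omega},
\]
where
\[
f_{k,\omega}(x):=(2\pi)^{-(d-1)/2}\int_{\omega^\perp}e^{i\eta\cdot x+i(\sqrt{k^2-|\eta|^2}-k)\omega\cdot x}\tilde f(\eta)\,d\eta .
\]
As $k\to\infty$, $k(\sqrt{k^2-|\eta|^2}-k)\to-|\eta|^2/2$ with all derivatives on the support of $\tilde f$. In particular $f_{k,\omega}(x)\to f(x_\perp)$ for each $x$, uniformly in $\omega$.

Put $\varrho:=1+|\omega\cdot x|/k$. Stationary phase for $|x_\perp|\le C\varrho$, and integration by parts elsewhere, give for large $k$
\[
|f_{k,\omega}(x)|^2\le C\varrho^{1-d}(1+|x_\perp|/\varrho)^{-2d}.
\]
If the angle $\theta$ between $\omega$ and the line $\R x$ is at most $\pi/4$, then $\varrho$ is comparable to $1+|x|/k$ and $|x_\perp|$ is comparable to $\theta|x|$. For the other $\omega$ the right--hand side is at most $C\langle x\rangle^{1-d}$. Integrating, we obtain
\begin{equation}\label{4.3}
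\int_{S^{d-1}}|f_{k,\omega}(x)|^2d\omega\le C\langle x\rangle^{1-d},\qquad\Phi_f(x)\le C\langle x\rangle^{1-d}.
\end{equation}
By (\ref{4.1}), (\ref{4.3}) and dominated convergence,
\begin{equation}\label{4.4}
Af_{k,\omega}\to Af(x_\perp)\quad\hbox{in }L^2(S^{d-1},\cH).
\end{equation}

We insert the test states in (\ref{3.2}). For almost every $\omega$ we have $Af(x_\perp)\in\cH$, and then $e^{imt+ik_m\omega\cdot x}Af(x_\perp)\to0$ weakly, by the Riemann--Lebesgue lemma. Since $K$ is compact, (\ref{4.4}) and dominated convergence in $\omega$ show that the term with $K$ tends to zero. Since $k_m-k_{m+j}\to0$, the term with $\sigma$ tends to
\[
\frac{2i(-2\pi i)}{8\pi^2}\int e^{-ijt}V(t,x)\Phi_f(x)\,dt\,dx=(V_j*\Phi_f)(0).
\]
\bull

We can now prove part 1) of Theorem \ref{T1}. The limit (\ref{4.2}) can be computed along any infinite set of channels. Apply it to $f_\varepsilon:=\varepsilon^{(1-d)/2}f(\cdot/\varepsilon)$, for which $\Phi_{f_\varepsilon}(x)=\varepsilon^{1-d}\Phi_f(x/\varepsilon)$. As $|x|\to\infty$ we have $|x|^{d-1}\Phi_f(x)\to2$, each of the points $\omega=\pm x/|x|$ contributing $\|f\|^2$. Therefore $\Phi_{f_\varepsilon}(x)\to2|x|^{1-d}$, and by (\ref{4.3}) $\Phi_{f_\varepsilon}(x)\le C|x|^{1-d}$.

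For $\varphi\in C_0^\infty(\R^d)$ the function $\psi:=(-\Delta)^{1/2}\varphi$ is $O(\langle x\rangle^{-d-1})$. Hence $|\psi|*|x|^{1-d}\le C\langle x\rangle^{1-d}$. Moreover, $\psi*|x|^{1-d}=c_d\varphi$, with $c_d:=2\pi^{(d+1)/2}/\Gamma((d-1)/2)$. By (\ref{4.1}) and dominated convergence,
\begin{equation}\label{4.5}
\int V_j\varphi\,dx=\frac1{2c_d}\lim_{\varepsilon\downarrow0}\int(V_j*\Phi_{f_\varepsilon})\,(-\Delta)^{1/2}\varphi\,dy .
\end{equation}
This determines $V_j$. \bull

\section{The Phase Shifts at One Energy}

From now on the potentials are real, bounded, time--independent functions of $r=|x|$, with $\|V\|_*:=\int_0^\infty|V|r\,dr<\infty$. In this section we take $E=1$, which is no restriction by scaling. Let $\mu:=\ell+(d-2)/2$, $\ell=0,1,\dots$. The regular solution of
\[
y''=\big((\mu^2-1/4)r^{-2}-1+V\big)y
\]
is asymptotic at infinity to a multiple of $\sqrt r\,(J_\mu\cos\delta_\ell-Y_\mu\sin\delta_\ell)$. On the spherical harmonics of degree $\ell$, $S_V(1)$ is multiplication by $e^{2i\delta_\ell}$. We put $t_\ell(V):=-\frac2\pi\tan\delta_\ell$. With $g(r,r'):=-\frac\pi2J_\mu(\min(r,r'))Y_\mu(\max(r,r'))$, the Born series is
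\begin{gather}
t_\ell(V)=\sum_{n\ge1}(-1)^{n-1}T^n_\ell(V,\dots,V),\label{5.1}\\
T^n_\ell(f_1,\dots,f_n):=\int J_\mu(r_1)g(r_1,r_2)\cdots g(r_{n-1},r_n)J_\mu(r_n)\prod_if_i(r_i)r_i\,dr_i.\nonumber
\end{gather}

We use the following classical facts for $\mu\ge1/2$ (\cite{Ol}, Sections 10.9, 10.14, 10.19, 10.20). We have $|J_\mu|\le1$. The function $M_\mu:=(J_\mu^2+Y_\mu^2)^{1/2}$ is decreasing, and $M_\mu(\mu/2)\ge ce^{c\mu}$ for some $c>0$. The numbers $\epsilon_\mu:=\sup_r|J_\mu|M_\mu$ are finite and tend to zero as $\mu\to\infty$. Put
\[
\omega_\mu:=\min(1,M_\mu^{-1}),\qquad\|f\|_\ell:=\int_0^\infty\omega_\mu^{2/3}|f|\,r\,dr .
\]
If $f$ is bounded, and $O(r^{-a})$ for $r\ge\mu/2$ with $a>2$, then
\begin{equation}\label{5.2}
\|f\|_\ell=O(\langle\ell\rangle^{2-a}).
\end{equation}
Here $f$ may depend on $\ell$, as long as its bounds do not.

\begin{lemma}
Let $\mu\ge1/2$. For any set $I$ of at most three indices,
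\begin{equation}\label{5.3}
|T^n_\ell(f_1,\dots,f_n)|\le C(2\epsilon_\mu)^{n-1}\prod_{i\in I}\|f_i\|_\ell\prod_{i\notin I}\|f_i\|_* .
\end{equation}
If $\|V\|_*,\|\tilde V\|_*\le1/(4\epsilon_\mu)$, then (\ref{5.1}) holds, and
\begin{gather}
|t_\ell(V)-t_\ell(\tilde V)|\le C\|V-\tilde V\|_\ell,\label{5.4}\\
|t_\ell(V)-T^1_\ell(V)+T^2_\ell(V,V)|\le C\|V\|_\ell^3.\label{5.5}
\end{gather}
\end{lemma}

\pf The function $\omega_\mu$ is non--decreasing and $M_\mu\omega_\mu$ is non--increasing. So for $r\le r'$,
\[
|J_\mu(r)Y_\mu(r')|\le\epsilon_\mu\frac{M_\mu(r')}{M_\mu(r)}\le\epsilon_\mu\frac{\omega_\mu(r)}{\omega_\mu(r')}\le\epsilon_\mu\frac{\omega_\mu(r')}{\omega_\mu(r)}.
\]
Thus $|g(r,r')|\le2\epsilon_\mu\omega_\mu(r')/\omega_\mu(r)$ for all $r,r'$. Also $|J_\mu|\le C\omega_\mu$. Telescoping from both ends, we bound the kernel of $T^n_\ell$ by $C(2\epsilon_\mu)^{n-1}\min_i\omega_\mu(r_i)^2$. This gives (\ref{5.3}). The same bounds show that the Neumann series for $y=J_\mu-\int gVy\,r'dr'$ converges in the norm $\sup|y|/\omega_\mu$. The behaviour of $y$ at infinity gives (\ref{5.1}). Summing (\ref{5.3}) we obtain the last two estimates. \bull

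Let $h(\theta)$ be even and $2\pi$--periodic. We denote by $h_\ell$ the eigenvalue, on the harmonics of degree $\ell$, of the operator in $L^2(S^{d-1})$ with kernel $h(\theta)$, where $\cos\theta=\xi\cdot\eta$ and $\xi,\eta\in S^{d-1}$. Then
\begin{equation}\label{5.6}
|h_\ell|\le C\langle\ell\rangle^{-n}\|h\|_{C^n}\ \ (n\hbox{ even}),\qquad\|h\|_{C^n}\le C\sup_\ell\langle\ell\rangle^{n+d}|h_\ell| .
\end{equation}
The first inequality follows by applying powers of the spherical Laplacian. The second holds because the kernel of the projection onto the harmonics of degree $\ell$ is a cosine polynomial of degree $\ell$ and size $O(\langle\ell\rangle^{d-2})$. For the same reason, every sequence for which its right--hand side is finite comes from a $C^n$ function. Let $\cY_s$ be the Banach space of the real, even, $2\pi$--periodic $C^{2s}$ functions.

Put $\hat f(p):=(2\pi)^{-d}\int e^{-ip\cdot x}f\,dx$. For radial $f$, the expansion of plane waves in spherical harmonics shows that the kernel $\hat f(\rho\xi-\eta)$ has the eigenvalues
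\begin{equation}\label{5.7}
f_\ell(\rho):=\rho^{1-d/2}\int_0^\infty f(r)J_\mu(\rho r)J_\mu(r)\,r\,dr .
\end{equation}
So $T^1_\ell(f)=f_\ell(1)$. By the Hankel transform,
\begin{equation}\label{5.8}
T^2_\ell(f,u)={\rm p.v.}\int_0^\infty f_\ell(\rho)u_\ell(\rho)\frac{\rho^{d-1}d\rho}{\rho^2-1},
\end{equation}
and these are the eigenvalues of the kernel
\begin{equation}\label{5.9}
{\rm p.v.}\int_{\R^d}\frac{\hat f(\xi-p)\hat u(p-\eta)}{|p|^2-1}\,dp .
\end{equation}

Thus the Born approximation gives $\hat V$ on the ball $|p|\le2$, where $|p|=2\sin(\theta/2)$. When we invert it we lose half of the derivatives at $\theta=\pi$. A datum in $\cY_s$ gives only $V=O(r^{-s})$, and then (\ref{5.3}) does not show that the second Born term is smaller than the first. The next lemma overcomes this. Let $\cX^a(\R^d)$ be the Fr\'echet space of the real smooth radial functions all of whose derivatives are $O(\langle x\rangle^{-a})$.

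\begin{lemma}\label{L5}
Let $s\ge s_0:=10(d+7)$ be even. There is a map $u:\cY_s\to\cX^s(\R^d)$ with the following properties. It is the sum of a continuous linear map and a continuous quadratic map, its definition does not depend on $s$, and $\widehat{u(h)}$ is supported in $|p|\le3$. Let $U$ be a smooth radial function that equals, for large $r$, a finite (possibly empty) sum $\sum c_nr^{-n}$ with $n\ge0.9s$. Then, as $\ell\to\infty$,
\begin{equation}\label{5.10}
t_\ell(U+u(h))=t_\ell(U)+h_\ell+O(\ell^{-2s-d-4}),
\end{equation}
uniformly for $h$ in bounded sets of $\cY_s$.
\end{lemma}

\pf {\it The linear part.} Put $\tau:=4-|p|^2$. For $|p|=2\sin(\theta/2)$ we have $\tau=4\sin^2(\alpha/2)$, where $\alpha:=\pi-\theta$. Take $\chi\in C_0^\infty(-\frac12,\frac12)$ equal to $1$ near $0$. Define $\hat u^\flat(p):=(1-\chi(\tau))h(\theta)$ for $|p|\le2$, and $\hat u^\flat(p):=0$ otherwise. As $h$ is even, $\hat u^\flat\in C_0^{2s}(\R^d)$, and so $u^\flat\in\cX^{2s}(\R^d)$.

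The function $h$ is also even in $\alpha$. By Taylor's formula in the variable $\sqrt\tau$, for $0\le\tau\le\frac12$ it is the sum of a polynomial in $\tau$ of degree at most $s$ and of a $C^s$ function whose derivatives of order $j\le2s$ are $O(\tau^{s-j})$ for $\tau>0$. We extend $\psi(\tau):=\chi(\tau)h$ to $\tau<0$ by Seeley's formula \cite{Se},
\[
\psi(\tau):=\sum_{i\ge0}a_i\psi(-2^i\tau),
\]
where $\sum_ia_i(-2^i)^j=1$ and $\sum_i|a_i|2^{ij}<\infty$ for all $j\ge0$. This extension preserves each class $C^n$, as well as the bounds just stated. Thus $\psi$ is supported in $|\tau|\le\frac12$, and
\begin{equation}\label{5.11}
\psi=\psi_0+\psi_1,\quad\psi_0\in C^\infty,\quad\psi_1\in C^s,\quad|\psi_1^{(j)}(\tau)|\le C|\tau|^{s-j}\ \ (j\le2s,\ \tau\ne0),
\end{equation}
with bounds proportional to $\|h\|_{\cY_s}$. Define $\hat u^\sharp(p):=\psi(4-|p|^2)$. Then $u^\sharp\in\cX^s(\R^d)$ and $T^1_\ell(u^\flat+u^\sharp)=h_\ell$.

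{\it The quadratic part.} Let $\Gamma(\theta)$ be the kernel (\ref{5.9}) with $f=u=u^\sharp$. By (\ref{5.2}), (\ref{5.3}) and (\ref{5.6}), $\Gamma\in C^{2s-d-4}$. We claim that near $\theta=\pi$ it is a $C^{2s}$ function of $\tau$, up to and across $\tau=0$.

Put $q:=\sqrt{4-\tau}$ and take $\xi,\eta=(\pm qe_1+\sqrt\tau e_2)/2$. Replace $p$ by $p+\eta$ in (\ref{5.9}). The denominator becomes $D+\sqrt\tau p_2$, where $D:=|p|^2-qp_1$. Let $|\tau|\le1/5$. On the support of $\hat u^\sharp(qe_1-p)\hat u^\sharp(p)$ we have $p_2^2\le9/2$ and
\[
2D=|p|^2+|qe_1-p|^2-q^2\ge3+\tau .
\]
Hence $D^2-\tau p_2^2\ge1$ there. Symmetrizing in $p_2$, we obtain for $0\le\tau\le1/5$
\[
\Gamma=\Gamma_1(\tau):=\int\hat u^\sharp(qe_1-p)\,\hat u^\sharp(p)\,\frac{D}{D^2-\tau p_2^2}\,dp .
\]
This integral makes sense for $|\tau|\le1/5$, and the last factor can be replaced by a smooth function of $(p,\tau)$. It is thus a convolution of two $C^s_0$ functions, one of which depends smoothly on $\tau$. So $\Gamma_1\in C^{2s}$, as claimed.

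Define $\hat v(p):=(1-\chi(3\tau))\Gamma(\theta)+\chi(3\tau)\Gamma_1(\tau)$, where the first term is taken to be zero for $\tau<0$. Then $v\in\cX^{2s-d-4}(\R^d)$. We put $u(h):=u^\flat+u^\sharp+v$, so that
\begin{equation}\label{5.12}
T^1_\ell(u(h))=h_\ell+T^2_\ell(u^\sharp,u^\sharp).
\end{equation}

{\it The error.} We expand $t_\ell(U+u(h))$ and $t_\ell(U)$ by (\ref{5.5}). The remainders are $O(\ell^{6-2.7s})$. The quadratic terms that contain $u^\flat$ or $v$ are $O(\ell^{d+8-2.9s})$. By (\ref{5.12}) the term $T^2_\ell(u^\sharp,u^\sharp)$ cancels. Since $s\ge s_0$, it only remains to prove that
\begin{equation}\label{5.13}
T^2_\ell(U,u^\sharp)=O(\ell^{3-2.15s}).
\end{equation}
We use (\ref{5.8}), where $u^\sharp_\ell(\rho)$ is bounded and vanishes for $\rho>4$. Put $\varepsilon:=\ell^{-1/4}$. As $U$ is a symbol, $|\partial^\beta\hat U(p)|\le C_\beta|p|^{-|\beta|}$. For $|\rho-1|\ge\varepsilon^2$ the $C^n$ norm of the kernel $\hat U(\rho\xi-\eta)$ is therefore $O(\ell^{n/2})$. By (\ref{5.6}) this region contributes less than any power of $\ell^{-1}$.

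Let $|\rho-1|\le\varepsilon^2$. We have $\hat u^\sharp(\rho\xi-\eta)=\psi(\tau_\rho)$, where
\[
\tau_\rho:=4\rho\sin^2(\alpha/2)+4-(1+\rho)^2 .
\]
If $C_0$ is large and $C_0\varepsilon\le|\alpha|\le\pi$, then $\tau_\rho$ is comparable to $\alpha^2$ and $\partial_\alpha^j\tau_\rho=O(|\alpha|^{2-j})$. So (\ref{5.11}) gives $\partial^j_\alpha\psi_1(\tau_\rho)=O(|\alpha|^{2s-j})$ for $j\le2s$. If $|\alpha|\le2C_0\varepsilon$, then $\partial_\alpha^j\tau_\rho=O(\varepsilon^{2-j})$, and so $\partial^j_\alpha\psi_1(\tau_\rho)=O(\varepsilon^{2s-j})$ for $j\le s$. An even cut--off at the scale $\varepsilon$ thus splits $\psi(\tau_\rho)$ into a function that is bounded in $C^{2s}$ and a function that is $O(\varepsilon^s)$ in $C^s$. By (\ref{5.6}),
\[
u^\sharp_\ell(\rho)=O(\ell^{-2s}+\varepsilon^s\ell^{-s})=O(\ell^{-1.25s}).
\]
By (\ref{5.7}) and (\ref{5.2}), $U_\ell(\rho)=O(\ell^{2-0.9s})$. Hence the region $\ell^{-s}\le|\rho-1|\le\varepsilon^2$ contributes $O(\ell^{2-2.15s}\log\ell)$. Finally, as $|J_\mu'|\le1$ for $\mu\ge1$, (\ref{5.7}) shows that $U_\ell u^\sharp_\ell$ has $C^1$ norm $O(\ell^{5-1.9s})$ near $\rho=1$. So the principal value over $|\rho-1|\le\ell^{-s}$ is $O(\ell^{5-2.9s})$. This proves (\ref{5.13}). \bull

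\noindent{\it Proof of Theorem \ref{T2}:} As $d\ge3$, we have $\mu\ge1/2$ for all $\ell$, and (\ref{5.1}) holds for all $\ell$ when $V$ is small. Take a real radial $z\ne0$ with $\hat z\in C_0^\infty(\{|p|>3\})$, so that $T^1_\ell(z)=0$. For $(h,\varepsilon)$ near zero in $\cY_{s_0}\times\R$ put $V:=u(h)+\varepsilon z$. By (\ref{5.12}),
\[
t_\ell(V)-h_\ell=\big[T^2_\ell(u^\sharp,u^\sharp)-T^2_\ell(V,V)\big]+\sum_{n\ge3}(-1)^{n-1}T^n_\ell(V,\dots,V).
\]
Every term that remains in the bracket contains $u^\flat$, $v$ or $z$. By (\ref{5.2}) and (\ref{5.3}), the right--hand side is an analytic function of $(h,\varepsilon)$ with values in the space of the sequences that are $O(\langle\ell\rangle^{-2s_0-d})$. By (\ref{5.6}) it is the sequence of eigenvalues of an analytic function $\mathcal K(h,\varepsilon)\in\cY_{s_0}$, which vanishes to second order at zero.

By the implicit function theorem, for small $\varepsilon\ne0$ there is a small $h$ with $h+\mathcal K(h,\varepsilon)=0$. For this $h$ all the $t_\ell(V)$ vanish, that is, $S_V(1)=I$. Moreover $V\ne0$, because $\hat V=\varepsilon\hat z$ for $|p|>3$.

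Suppose that $h\in\cY_s$ for some even $s\ge s_0$. By (\ref{5.4}), $t_\ell(u(h))=t_\ell(u(h))-t_\ell(V)$ decreases faster than any power of $\ell$. Then (\ref{5.10}) with $U=0$ gives $h_\ell=O(\ell^{-2s-d-4})$, and so $h\in\cY_{s+2}$. By induction $u(h)\in\cX^s(\R^d)$ for all $s$, and $V$ is in the Schwartz class. \bull

\section{The Case of Finitely Many Channels}

Fix distinct positive energies $E_1,\dots,E_K$. We write $t_\ell(V,E)$ for $-\frac2\pi\tan\delta_\ell$ at the energy $E$. The results of Section 5 apply to it after scaling. We use potentials of the form
\begin{equation}\label{6.1}
W(b):=\sum_{j=1}^{j_0}b_j(r)\cos(jr^2/2).
\end{equation}
As in the classical method of averaging, $W(b)$ acts as an effective potential that is quadratic in $b$ to leading order. We shall see that the dependence of this effective potential on the energy can be prescribed.

Let $\cX^a$ be the space of the real smooth functions on $[1,\infty)$ all of whose derivatives are $O(r^{-a})$. When a function on $[1,\infty)$ is used as a potential, it is multiplied by a fixed smooth cut--off that vanishes for $r\le1$ and equals $1$ for $r\ge2$.

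The radial equation is $y''=(w+V)y$, where
\begin{equation}\label{6.2}
w:=(\mu^2-1/4)r^{-2}-E,\qquad w'=-2(w+E)/r .
\end{equation}
To compute uniformly in $\ell$, we treat $w$ as an indeterminate that is differentiated by the rule in (\ref{6.2}). Note that this rule does not raise the total degree in $(w,E)$. Let $\cA^a$ be the space of the finite sums
\[
\sum_{j\in\Z,\ m\ge0}f_{j,m}(r)\,w^me^{ijr^2/2},\qquad f_{j,m}\in\cX^a+i\cX^a .
\]
Differentiation maps $\cA^a$ into $\cA^{a-1}$. Only finitely many pairs $(j,m)$ occur below, and continuity refers to the coefficients. We fix a large integer $N$ and put $L:=10N$. The elements of $\cA^L$ will be negligible. Define
\begin{gather*}
\cL\phi:=-\tfrac12\phi'''+2w\phi'+w'\phi,\qquad\cM_\phi P:=\phi P'+2\phi'P,\\
(I_mg)(r):=r^{2m-2}\int_r^\infty g(\rho)\rho^{1-2m}d\rho,\qquad m\ge1 .
\end{gather*}
For $a\ge2$, $I_m$ is continuous in $\cX^a$, and it has the right inverse $2m-2-r\partial_r:\cX^a\to\cX^{a-1}$.

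\begin{lemma}\label{L61}
There are continuous linear maps $\Pi:\cA^a\to\cX^a+i\cX^a$ and $\Theta:\cA^a\to\cA^{a-1}$, independent of $a\ge2$ and commuting with complex conjugation, such that $P\mapsto P+\cL\Theta P-\Pi P$ is continuous from $\cA^a$ into $\cA^L$. For $g\in\cX^a$ we have $\Pi g=g$ and $\Theta g=0$. The map $\Pi$ annihilates the terms with $j\ne0$, and $\Pi(gw^m)$ is a polynomial in $E$ with leading term
\begin{equation}\label{6.3}
(-1)^m(2m-1)!!\,E^m\,I_1\cdots I_mg .
\end{equation}
\end{lemma}

\pf Consider first $gw^m$ with $m\ge1$. Put $f:=\frac12rI_mg$. Then $f'-(2m-1)f/r=-g/2$, and (\ref{6.2}) gives
\[
gw^m+\cL(fw^{m-1})=-(2m-1)E(I_mg)w^{m-1}-\tfrac12(fw^{m-1})'''=:P_1 .
\]
Since $f'$ and $f/r$ are in $\cX^a$, we have $P_1\in\cA^a$. Its degree in $w$ is less than $m$. We define inductively $\Pi(gw^m):=\Pi P_1$ and $\Theta(gw^m):=fw^{m-1}+\Theta P_1$. The last term of $P_1$ has total degree at most $m-1$ in $(w,E)$, and (\ref{6.3}) follows by induction.

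For $j\neq0$ we write
\[
-e^{-ijr^2/2}\cL e^{ijr^2/2}=\tfrac12(ijr+\partial_r)^3-2w(ijr+\partial_r)-w'=:\sum_{p=0}^3(ij)^{3-p}\cL_p .
\]
Here $\cL_0=r^3/2$, and on non--oscillating elements $\cL_p$ loses at most $3-p$ powers of $r$. The formal inverse of this operator is $\sum_{n\ge3}(ij)^{-n}\cD_n$, where
\begin{equation}\label{6.4}
\cD_n:=0\ \ (n<3),\quad\cD_3:=2r^{-3},\quad\cD_n:=-2r^{-3}\sum_{p=1}^3\cL_p\cD_{n-p}\ \ (n>3).
\end{equation}
By induction $\cD_n$ gains $n$ powers of $r^{-1}$. Hence, for non--oscillating $P$, we can take
\[
\Theta(Pe^{ijr^2/2}):=e^{ijr^2/2}\sum_{n=3}^{L+3}(ij)^{-n}\cD_nP .
\]
\bull

The operator $\cL_1$ does not raise the total degree in $(w,E)$. The operator $\cL_2$ raises it only through its term $-2wr$, and $\cL_3$ raises it by at most one. So by (\ref{6.4}) $\cD_n$ raises it by at most $(n-3)/2$, and for $g\in\cX^a$
\begin{equation}\label{6.5}
\cD_{2m+3}g=2(4w)^mr^{-2m-3}g+\hbox{terms of total degree less than }m .
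\end{equation}

\begin{lemma}\label{L62}
Let $N\ge10$. There is a finite sum $U_E(b)=\sum_{n\ge2}U^n_E(b,\dots,b)$ of multilinear maps, continuous as maps
\begin{equation}\label{6.6}
U_E^n:(\cX^{a_1})^{j_0}\times\dots\times(\cX^{a_n})^{j_0}\to\cX^{a_1+\dots+a_n-2n+2},\qquad a_i\ge N,
\end{equation}
such that, uniformly for $b$ in bounded sets of $(\cX^N)^{j_0}$,
\begin{equation}\label{6.7}
t_\ell(W(b),E)=t_\ell(U_E(b),E)+O(\ell^{2-L}).
\end{equation}
Moreover, $U^2_E(b,b)=\frac12\Pi\cM_{\Theta W}W$, where $W=W(b)$. If the $b_j$ are polynomials in $1/r$, so is $U_E(b)$.
\end{lemma}

\pf For real $P\in\cA^N$ put $\phi:=\Theta P$ and
\[
\mathcal N(P):=\Pi P+\cM_\phi P+\sum_{n=2}^L\frac1{n!}\cM_\phi^{n-1}(\Pi P-P+\cM_\phi P).
\]
Let $P_{[\ell]}$ be the function obtained by giving to $w$ its value (\ref{6.2}) and multiplying by $\kappa(\sqrt Er/\mu)$, where $\kappa$ is smooth, vanishes on $[0,\frac14]$ and equals $1$ on $[\frac13,\infty)$. On the support of this cut--off $w$ is bounded uniformly in $\ell$. We claim that
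\begin{equation}\label{6.8}
t_\ell(P_{[\ell]},E)=t_\ell(\mathcal N(P)_{[\ell]},E)+O(\ell^{2-L}).
\end{equation}

Let $\Psi_\vartheta$, $0\le\vartheta\le1$, be the flow of the vector field $\phi_{[\ell]}\partial_r$, and put $q:=w+P_{[\ell]}$. Liouville's transformation $y\mapsto(\Psi_\vartheta')^{-1/2}y\circ\Psi_\vartheta$ takes the equation $y''=qy$ into $y''=q_\vartheta y$, where
\[
q_\vartheta:=(\Psi_\vartheta')^2\,q\circ\Psi_\vartheta-\tfrac12\{\Psi_\vartheta,r\}
\]
and the braces denote the Schwarzian derivative. The flow is the identity near $r=0$, and $\Psi_\vartheta-r\to0$, $\Psi_\vartheta'\to1$ at infinity. So the potentials $P_{[\ell]}$ and $q_1-w$ have the same $\ell$--th phase shift. By the group property, for $n\ge1$,
\[
\partial_\vartheta^nq_\vartheta=(\Psi_\vartheta')^2\,\big[\cM_{\phi_{[\ell]}}^{n-1}\big(\cL\phi_{[\ell]}+\cM_{\phi_{[\ell]}}P_{[\ell]}\big)\big]\circ\Psi_\vartheta .
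\]
For large $\ell$, $\Psi_\vartheta-r$ and $\Psi_\vartheta'-1$ are uniformly small. The case $n=1$ shows that $q_1-w=O(\langle r\rangle^{4-N})$ uniformly in $\ell$. Each application of $\cM_\phi$ gains $N-2$ powers of $r^{-1}$, and $\cL\phi=\Pi P-P$ modulo $\cA^L$. Hence Taylor's formula in $\vartheta$ gives $q_1-w=\mathcal N(P)_{[\ell]}+O(r^{-L})$ for $\sqrt Er\ge\mu/2$. Now (\ref{6.8}) follows from (\ref{5.2}) and (\ref{5.4}).

Put $P_0:=W(b)$ and $P_{i+1}:=\mathcal N(P_i)$. Each $P_i$ is a polynomial in $b$ without constant term. It is built from $\Pi$ and from the bilinear map $(P,\tilde P)\mapsto\cM_{\Theta P}\tilde P$, which sends $\cA^a\times\cA^{\tilde a}$ into $\cA^{a+\tilde a-2}$. So its part of degree $n$ satisfies (\ref{6.6}), with $\cA$ in place of $\cX$ on the right.

The parts of $P_i$ of degree at most $i$ contain neither $w$ nor oscillating factors. Indeed, if this is true for $P_i$, then $\Theta P_i$ starts with degree $i+1$, and $P_{i+1}-\Pi P_i$ starts with degree $i+2$. Let $U_E(b)$ be the sum of the parts of $P_L$ of degree at most $L$. The other parts are in $\cA^L$. We obtain (\ref{6.7}) from (\ref{6.8}), since by (\ref{5.4}) the cut--offs have no effect at this order.

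The linear part of $P_1$ is $\Pi W=0$ and its quadratic part is $\frac12\cM_{\Theta W}W$. This gives the formula for $U_E^2$. Finally, all our operations preserve coefficients that are finite sums of integer powers of $r$. \bull

\begin{lemma}\label{L63}
Let $c:=K^2+2K$, $j_0:=c+K$, $N\ge c+10$, $s:=2N+2c+4$ and $b^0:=(r^{-N},\dots,r^{-N})$. There is a continuous polynomial map $\beta:(\cX^s)^K\to(\cX^N)^{j_0}$ such that
\[
U_{E_i}(b^0+\beta(u))-U_{E_i}(b^0)-u_i,\qquad1\le i\le K,
\]
stays in a bounded set of $\cX^L$ when $u$ stays in a bounded set of $(\cX^s)^K$.
\end{lemma}

\pf We compute the non--oscillating part of $\frac12\cM_{\Theta W}W$. The odd powers of $ij$ cancel between $j$ and $-j$, and we obtain
\begin{gather*}
U_E^2(b,b)=\sum_{m=0}^{L/2}\sum_{j=1}^{j_0}(-1)^{m+1}j^{-2m-2}\,\Pi\mathcal Q_m(b_j),\\
\mathcal Q_m(g):=\tfrac14rg\,\cD_{2m+3}g+\tfrac14g'\cD_{2m+2}g+\tfrac12g(\cD_{2m+2}g)' .
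\end{gather*}
Thus the derivative of $b\mapsto U^2_E(b,b)$ at $b^0$ is
\[
\Lambda(E)\beta=\sum_m\Lambda_m(E)\gamma_m,\qquad\gamma_m:=\sum_{j=1}^{j_0}j^{-2m-2}\beta_j,
\]
where $\Lambda_m(E)$ is the derivative of $(-1)^{m+1}\Pi\mathcal Q_m$ at $r^{-N}$. By (\ref{6.3}) and (\ref{6.5}), $\Lambda_m(E)$ is a polynomial in $E$ of degree $m$. Its coefficients map $\cX^a$ into $\cX^{a+N+2m+2}$, and the leading one is
\[
\gamma\mapsto-4^m(2m-1)!!\,I_1\cdots I_m(r^{-N-2m-2}\gamma).
\]
This operator has a right inverse from $\cX^a$ into $\cX^{a-N-3m-2}$.

Let $e\in(\cX^a)^K$ with $a\ge s$, and let $e(E)$ be the polynomial of degree less than $K$ with $e(E_i)=e_i$. We solve $\sum_{m<K}\Lambda_m(E)\gamma_m=e(E)$ successively for $\gamma_{K-1},\dots,\gamma_0$. At the step $m$ the right--hand side loses at most $m$ powers of $r$. So all the $\gamma_m$ are in $\cX^{a-N-c}$. Put $\gamma_m:=0$ for $K\le m<j_0$, and determine $\beta=:\mathcal Pe$ from $\gamma_0,\dots,\gamma_{j_0-1}$ by inverting a Vandermonde matrix. The terms with $m\ge j_0$ are in $\cX^{a-c+2j_0+2}$. Therefore
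\begin{equation}\label{6.9}
\mathcal Pe\in(\cX^{a-N-c})^{j_0},\qquad\Lambda(E_i)\mathcal Pe-e_i\in\cX^{a+1},
\end{equation}
and both depend linearly and continuously on $e$.

Now put $\beta^0:=0$ and
\[
e^n_i:=u_i+U_{E_i}(b^0)-U_{E_i}(b^0+\beta^n),\qquad\beta^{n+1}:=\beta^n+\mathcal Pe^n .
\]
We show by induction that the components of $e^n$ are in $\cX^{s+n}$ and that those of $\beta^n$ are in $\cX^{N+c+4}$. If this holds for $n$, the components of $\mathcal Pe^n$ are in $\cX^{s+n-N-c}\subset\cX^{N+c+4}$. The function $e_i^{n+1}$ consists of three kinds of terms.

The first is $e^n_i-\Lambda(E_i)\mathcal Pe^n$, which is in $\cX^{s+n+1}$ by (\ref{6.9}). Next come the quadratic terms with one argument $\mathcal Pe^n$ and the other $\beta^n$ or $\mathcal Pe^n$. By (\ref{6.6}) they are in $\cX^{s+n+2}$. The other terms have degree at least three and contain $\mathcal Pe^n$. They are in $\cX^{s+n+N-c-4}\subset\cX^{s+n+1}$.

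This completes the induction. All these maps are continuous polynomials in $u$, and we take $\beta:=\beta^L$. \bull

We finally prove part 2) of Theorem \ref{T1}. We may suppose that $\mathcal I$ is not empty. Let the $E_i$ be the numbers $\lambda-m$, $m\in\mathcal I$. Take $N$ so large that, with $s$ as in Lemma \ref{L63},
\[
s\ge s_0,\qquad2N-2\ge0.9s,\qquad L-2\ge2s+d+4 .
\]
Each $U_{E_i}(b^0)$ is a polynomial in $1/r$ that belongs to $\cX^{2N-2}$, so that it can serve as $U$ in Lemma \ref{L5}. Let $u_i$ be the map of that lemma at the energy $E_i$. Put $\cY:=(\cY_s)^K$, and for $h\in\cY$ let $u(h):=(u_i(h_i))_i$, restricted to $r\ge1$.

Choose a continuous linear injection $\iota$ of $\cY\times\R$ into the real smooth radial functions supported in $\frac12\le r\le1$. For example, take $\iota:=\sum_n\zeta_nl_n$, where the $l_n$ are functionals of norm one that separate points, and the $\zeta_n\ne0$ have disjoint supports and $\|\zeta_n\|_{C^n}\le2^{-n}$. Define
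\[
V(h,\varepsilon):=W\big(b^0+\beta(u(h))\big)+\iota(h,\varepsilon),\qquad(h,\varepsilon)\in\cY\times\R .
\]
By Lemmas \ref{L62}, \ref{L63} and \ref{L5}, together with (\ref{5.4}), there is an $\ell_0$ such that for $\ell\ge\ell_0$ and $(h,\varepsilon)$ in the unit ball,
\[
t_\ell(V(h,\varepsilon),E_i)=t_\ell(U_{E_i}(b^0),E_i)+(h_i)_\ell+R_{i,\ell}(h,\varepsilon),\qquad|R_{i,\ell}|\le C\ell^{-2s-d-4}.
\]
Each phase shift depends continuously on $(h,\varepsilon)$, modulo $\pi$. On a smaller closed ball we can therefore choose bounded continuous real determinations of the finitely many phase shifts with $\ell<\ell_0$. For these $\ell$ we put $R_{i,\ell}:=\delta_\ell(V(h,\varepsilon),E_i)-(h_i)_\ell$.

By (\ref{5.6}) the $R_{i,\ell}$ are the eigenvalues of functions $\mathcal K_i(h,\varepsilon)$ that stay in a bounded set of $\cY_{s+2}$. The inclusion $\cY_{s+2}\subset\cY_s$ is compact, and each $R_{i,\ell}$ is continuous. Hence $\mathcal K:=(\mathcal K_i)_i$ is a continuous compact map of the ball into $\cY$.

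We use the Borsuk--Ulam theorem in Banach spaces \cite{GD}: a compact perturbation of the identity that maps a sphere centred at the origin into a proper closed subspace takes the same value at two antipodal points. We apply it to
\[
(h,\varepsilon)\mapsto(h+\mathcal K(h,\varepsilon),0).
\]
The value of this map determines all the phase shifts of $V(h,\varepsilon)$ at $E_1,\dots,E_K$. So there is $(h,\varepsilon)\ne0$ such that $V(h,\varepsilon)$ and $V(-h,-\varepsilon)$ have the same scattering matrices at these energies, and hence the same data (\ref{1.3}). The two potentials are distinct, because for $r\le1$ their difference is $2\iota(h,\varepsilon)$. By (\ref{6.1}) their derivatives of order $n$ are $O(r^{n-N})$. As $N$ is arbitrarily large, Theorem \ref{T1} is proved. \bull

\end{document}
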